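# Extending Partial Embeddings on Orientable Surfaces in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In the *Embedding Extension* problem, a subgraph $H$ of a graph $G$ is already embedded in a surface, and one has to decide whether the rest of $G$ can be added without crossings. For the plane, linear-time tests were given by Angelini et al. and by Fink, Rutter, and Sandhya. Jelínek, Kratochvíl, and Rutter asked for the complexity on fixed surfaces of higher genus. We show that the problem can be decided in linear time on every fixed orientable surface. The subgraph $H$ may have any size, it may be disconnected, and its faces need not be disks. The algorithm uses two local reduction rules to shrink the instance by a constant factor per round. If the test succeeds, an extension can be constructed in quadratic time. The non-orientable case remains open.

## 1 Introduction

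An instance of *Embedding Extension* consists of a graph $G$, a subgraph $H$, and an embedding $\mathcal H$ of $H$ in a surface. It is *positive* if some embedding of $G$ in that surface restricts to $\mathcal H$. Two special cases are known to be solvable in linear time. On the sphere, the problem is *Partially Embedded Planarity* [1, 9]. For empty $H$, it asks whether $G$ embeds in a fixed surface [18, 20]. We prove a common generalization of these results for orientable surfaces: in genus $g$, the problem can be decided in time $F(g)\cdot n$ for a computable function $F$ (Theorem 8). Unless P = NP, $F$ cannot be a polynomial, even for empty $H$ [22].

**Prior Work.** The planar test of Angelini et al. [1] decomposes $G$ and $H$ according to their connectivity. Fink, Rutter, and Sandhya [9] obtain a much simpler test by adding color constraints to the PC-trees of a vertex-addition planarity test. Both express the relative positions of the components of $H$ by assigning faces of $\mathcal H$ to the other edges, and we borrow this idea. Jelínek, Kratochvíl, and Rutter [17] characterize the positive planar instances by obstructions, and they state the complexity on a fixed surface of higher genus as an open problem.

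Mohar's algorithm [20] solves restricted extension problems as subroutines. Building on it, Colin de Verdière, Magnard, and Mohar [7] solve extension problems on arbitrary surfaces, but the exponent of their running time grows with the size of $H$. Colin de Verdière and Hliněný [5] handle fixed rotation systems in crossing number problems on surfaces. Hamm and Hliněný [16] allow an arbitrary predrawn subgraph, but work in the plane. To our knowledge, no polynomial-time algorithm for arbitrary $H$ was known even on the torus.

**Testing via Local Reduction.** Our algorithm combines established techniques: replacing pieces of small boundary and treewidth [2, 4], removing irrelevant parts of flat walls [21], and shrinking by a constant factor per round [3, 18]. The argument that a large instance has many reducible pieces follows the pattern of bidimensional kernelization [11].

Neither of the first two techniques applies directly. A vertex of high degree has too many rotations for the usual logical encoding, and the two sides of a small separation can interleave arbitrarily at such a vertex. Moreover, $H$ may impose constraints throughout a wall, so nested cycles alone do not make its center irrelevant, as the linear-time framework of Golovach et al. [15] would require.

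**Our approach.** We show that the interleaving at a separation can be bounded without disturbing $\mathcal H$. The curves used for this resemble the partitioning graphs of Colin de Verdière and Magnard [6]. We then show that a large wall contains a place where every solution can be cut open and completed by a planar one. Whether a piece can be mirrored matters here, as it does in [16]. These two facts give Rules 1 and 2 of Algorithm 1. Section 3 presents the rules, and the longer proofs follow the summary in Section 4.

```
Algorithm 1: Testing Embedding Extension in genus at most g.

while the number n of elements exceeds a constant do
    if the structure does not encode an instance then return false
    greedily select disjoint, non-adjacent sets of constant size
        to which Rule 1 or Rule 2 applies
    if fewer than δn sets were selected then return false
    apply the rules to all selected sets
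decide the remaining instance by brute force
```

## 2 Preliminaries

We fix $g$. All constants, including those in $O$-notation, may depend on $g$ and are computable from it. Graphs may have loops and parallel edges. For a vertex set $A$, we write $\partial A$ for the set of its neighbors outside $A$.

**Surfaces and Rotation Systems.** Surfaces are compact and oriented, and they may be disconnected. The genus is the sum over all components, taken after capping any boundary circles with disks. Cutting along disjoint circles and capping never increases the genus.

An edge consists of two *darts* $d,\bar d$, each with a tail vertex. A *rotation system* $\pi$ maps each dart to the next one counter-clockwise around its tail. The pair $(d,\pi(d))$ is a *corner*, and it lies to the left of both $d$ and $\overline{\pi(d)}$. An embedding is *cellular* if every component of the surface meets the graph and every face is a disk. A rotation system determines a cellular embedding and hence a genus. In genus at most $g$, at most $g$ pairwise disjoint subgraphs inherit a non-planar rotation system.

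**Walls.** Take all cells of the hexagonal tiling within distance $w\ge1$ of a central cell. A *wall of radius $w$* is a subdivision of the graph formed by their boundaries, and the cells are its *bricks*. The bricks within distance $i$ of the center are enclosed by a cycle $C_i$. These cycles are disjoint, and $C_w$ is the *perimeter*. Subwalls may be centered at any brick.

A wall, and also its part between two of the cycles $C_i$, is a subdivision of a 3-connected graph. By Whitney's theorem it has exactly two planar rotation systems, which are mirror images. An embedded wall is *flat* if its perimeter bounds a disk in which the wall is drawn as in the tiling.

**Lemma 1.** *There is a constant $c_0$ such that every graph of treewidth at least $c_0w\sqrt m$ that is embedded in a surface of genus at most $g$ contains $m$ flat walls of radius $w$ with disjoint disks.*

*Proof.* A graph of genus at most $g$ and treewidth $t$ has a grid minor of side $\Omega(t)$ [8], and hence a wall $W$ of radius $\Omega(t)$. For suitable $c_0$, the wall $W$ contains $m+3g$ disjoint subwalls of radius $w+1$. At most $g$ of them inherit a non-planar rotation system. In each of the others, the bricks of the concentric subwall of radius $w$ are facial walks of $W$. As $W$ is connected, at most $2g$ of its facial walks fail to bound a disk face. Discarding the subwalls with such a brick leaves $m$ flat walls. ∎

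**Separators.** We use two standard facts.

- **(S1)** Let a graph of genus at most $g$ have $n\ge r$ vertices. Then all but $O(n/\sqrt r)$ vertices can be partitioned into $O(n/r)$ sets $Y$ with $|Y|\le r$ and $|\partial Y|=O(\sqrt r)$. This is Frederickson's $r$-division [12], applied with the separator theorem of [14].
- **(S2)** If a graph has treewidth at most $t$, then for every vertex set $T$ it has a separation of order at most $t+1$ with at most $2|T|/3$ vertices of $T$ strictly on either side.

**Logic.** The *$q$-type* of a finite relational structure with constants is the set of monadic second-order (MSO) sentences of quantifier rank at most $q$ that it satisfies. Over a fixed signature, $q$-types are computable and their number has a computable bound. We use the composition theorem [10, 19]: if two structures are glued by identifying prescribed constants and adding prescribed tuples of constants, then their $q$-types determine the $q$-type of the result.

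## 3 Embedding Extension

### 3.1 Instances and Solutions

From now on, the surface of an instance has genus at most $g$. We attach a pendant edge of $H$ to every isolated vertex of $H$ and discard all other isolated vertices of $G$. This does not change the answer. Now $H$ is determined by its edges, which we call *fixed*. The other edges are *free*.

The embedding $\mathcal H$ is given by its rotation system $\rho$, its faces (the *$H$-faces*), the genus $\gamma(f)$ of each $H$-face $f$, and the $H$-face $\varphi(d)$ to the left of each fixed dart $d$. A pair $(d,\rho(d))$ is an *angle*. Let $J$ be the bipartite multigraph on the components of $H$ and the $H$-faces that has one edge for each facial walk of $\rho$. Gluing the $H$-faces to these walks recovers the surface, whose genus is
$$\operatorname{genus}(\rho)+\sum_f\gamma(f)+\text{cycle rank of }J.\tag{1}$$

We store an instance as a relational structure whose $n$ *elements* are the vertices, darts, and $H$-faces. Unary relations record the kind of an element, whether it is fixed, and $\gamma$. Binary relations link a dart $d$ to $\bar d$, to its tail and, if $d$ is fixed, to $\rho(d)$ and $\varphi(d)$. The graph $U$ joins any two linked elements.

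A structure encodes an instance if its relations have this form, $\varphi$ is constant on facial walks, and (1) is at most $g$. This can be checked in linear time. All other structures count as negative.

It is convenient to let the surface vary. Consider an embedding of $G$ in any surface $\Sigma$ that induces $\rho$ on $H$. The components of $\Sigma\setminus H$ are its *regions*. Label each region with an $H$-face so that the region to the left of each fixed dart $d$ has label $\varphi(d)$. The *cost* of $f$ is the total genus of the regions labeled $f$. The labeled embedding is a *solution* if each $f$ has cost at most $\gamma(f)$.

**Lemma 2.** *An instance is positive if and only if it has a solution. Every solution has genus at most $g$, and there is a cellular solution with the same rotation system.*

*Proof.* An extension of $\mathcal H$ is a solution. Conversely, take a solution. For each $f$, connect the regions labeled $f$ by tubes in a tree-like manner, avoiding $G$, and add handles until the genus is $\gamma(f)$. If there is no such region, add a closed surface of genus $\gamma(f)$. The result is glued from the same pieces as the given surface, so a homeomorphism takes its copy of $H$ to $\mathcal H$. No step lowered the genus, so the solution had genus at most $g$.

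To make a solution cellular, cut alongside the facial walks of $G$, cap, and discard the components that miss $G$. This increases no cost. ∎

Write $\lambda(d)$ for the label to the left of a dart $d$. In a cellular embedding with rotation system $\pi$, the labelings are exactly the maps $\lambda$ with the following properties.

- **(L1)** $\lambda(d)=\varphi(d)$ for fixed $d$.
- **(L2)** $\lambda(d)=\lambda(\bar d)$ for free $d$.
- **(L3)** $\lambda(d)=\lambda(\overline{\pi(d)})$ for all $d$.

### 3.2 Thin Sets

A set $A$ of elements is *$\beta$-thin* if $|\partial A|\le\beta$ and $U[A]$ has treewidth at most $\beta$.

**Lemma 3.** *For every $\beta$ there is a computable number $s(\beta)$ with the following property. In any structure, a $\beta$-thin set $A$ with $|A|\ge s(\beta)$ can be replaced by a smaller set, attached only to $\partial A$, without changing whether the structure is positive. The replacement can be computed from the tuples that meet $A$.*

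**Rule 1** performs this replacement.

### 3.3 Walls with Fixed Edges

A *patch* is a connected subgraph $M\subseteq G$ together with a wall in $M$ and a plane drawing of $M$ whose outer face is bounded by the perimeter. We require that every vertex of $M$ off the perimeter has all its edges in $M$. Each subwall defines a smaller patch, namely the part of $M$ on and inside its perimeter.

A *band* is the part $N$ of $M$ on and between two cycles $C_{i-a}$ and $C_{i+a}$, where $a\ge2$ and $i-a\ge1$. A vertex of a patch or band is *inner* if it does not lie on the one or two bounding cycles.

A *local solution* of a patch or band consists of a planar rotation system and a map $\lambda$ from its darts to $H$-faces. It must satisfy (L1) and (L2), and at every inner vertex it must induce $\rho$ and satisfy (L3). Its *orientation* records whether the wall is drawn as in $M$ or mirrored. Local solutions restrict to smaller patches and bands. A solution restricts to a local solution wherever the inherited rotation system is planar.

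Fix a band $N$ with middle cycle $C=C_i$. A *bridge* is a chord of $C$, or a component of $G-V(C)$ adjacent to $C$ together with its edges to $C$. Its vertices on $C$ are its *attachments*. Let $B$ be the bridge that contains $C_{i+1}$, and let $X$ be its set of attachments. A bridge is *pendant* if it has a single attachment and this attachment lies in $X$. Let $K$ be the union of $C$ and all bridges that are neither pendant nor $B$.

Then $B\cap K=X$. The graph $K$ contains $C_0,\dots,C_i$ and consists of inner vertices of $M$. All pendant bridges lie in $N$.

**Lemma 4.** *Consider a local solution of $N$ or of $M$. Deleting the pendant bridges preserves (L1)–(L3). After the deletion, there is a simple closed curve $\nu$ that separates $B$ from $K$ and meets the graph exactly in $X$, in the order given by $C$.*

*Proof.* The bricks next to $C$ are faces of the wall. Hence every face inside them has only inner vertices and, by (L3), a single label. Once the pendant bridges are deleted, no $x\in X$ is a cut vertex. Each pendant bridge therefore lies in a single corner of the remaining graph. Call the union of the pendant bridges in one corner a *bunch*. The same face lies on both sides of a bunch, so its deletion preserves (L3).

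The part of $B$ in $N$, or in $M$, is a single bridge of $C$. On its side of $C$, it leaves one face along each segment of $C$ between consecutive vertices of $X$. Its other faces on that side meet $C$ in at most one vertex, which lies in $X$, so $K$ does not enter them. To obtain $\nu$, draw an arc close to $B$ through each face of the first kind. ∎

The *state* of a local solution at $N$ consists of its orientation and the labels of the $|X|$ arcs of $\nu$. The band $N$ is *good* if every local solution of $N$ has the same state as some local solution of $M$.

**Rule 2** applies to a patch with $g+1$ disjoint good bands. It picks an edge $e$ of $C_0$, deletes $e$ if it is free, and contracts $e$ if it is fixed. If the contraction creates an isolated vertex of $H$, that vertex is dropped from $H$ but stays in $G$. The surface, the set of $H$-faces, and $\gamma$ do not change.

**Lemma 5.** *Rule 2 does not change whether an instance is positive.*

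**Lemma 6.** *There is a constant $w$ such that every patch of radius $w$ that has a local solution contains a patch to which Rule 2 applies.*

### 3.4 Testing an Instance

The *support* of a patch consists of its vertices and all darts at these vertices. It is connected in $U$. The next lemma shows that a small set of elements cannot block all reductions.

**Lemma 7.** *There is a constant $\beta$ such that for every $s$ there are $r$ and $\kappa$ with the following property. Let $Z$ be a set of elements of a positive instance with $n>\kappa(|Z|+1)$. Then there is a set $A$ of at most $r$ elements, disjoint from $Z$, such that*

- *(a) $A$ is the support of a patch to which Rule 2 applies, or*
- *(b) $A$ is $\beta$-thin and $|A|\ge2^\beta s$.*

A maximal family of non-interfering reductions in a large positive instance therefore has linear size. This leads to the main result.

**Theorem 8.** *On an orientable surface of genus $g$, an instance $(G,H,\mathcal H)$ of size $n$ can be tested in time $F(g)\cdot n$, where $F$ is a computable function. If the instance is positive, an extension can be computed in time $F(g)\cdot n^2$.*

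## 4 Summary

Rule 1 shrinks pieces of small treewidth, and Rule 2 shrinks pieces that contain a large wall. Both only inspect a constant number of elements, and a positive instance offers linearly many places to apply them. Section 5 proves Lemma 3, Section 6 proves Lemmas 5 and 6, and Section 7 proves Lemma 7. Section 8 completes the proof of Theorem 8.

## 5 Full Details on Thin Sets

Color the edges of $G$ red and blue. A vertex, angle, or corner is *mixed* if it has darts of both colors. An $H$-face $f$ is mixed if $f=\varphi(d)$ for darts $d$ of both colors.

**Lemma 9.** *Suppose that a positive instance has at most $k$ mixed vertices, at most $k$ mixed angles, and at most $k$ mixed $H$-faces. Then it has a solution with at most $h(k)=O((k+1)^4)$ mixed corners.*

*Proof.* Take a cellular solution with as few mixed corners as possible. In every face of $G$ whose boundary has both colors, draw an arc alongside each maximal red stretch, joining the mixed corners at its ends. The arcs form an embedded graph $\Gamma$ on the mixed vertices, and each mixed corner holds exactly one end of an arc. It suffices to bound the number of arcs.

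We ignore components of the surface that miss $\Gamma$, and call the faces of $\Gamma$ *cells*. Each cell contains edges of only one color, and the two sides of an arc have different colors. A disk cell bounded by one arc is a *lobe*, and one bounded by two arcs is a *lens*. The corners of $\Gamma$ in such a cell are its *tips*. Each tip contains an interval of darts of $G$. Lenses that share arcs form *chains*, which are paths or cycles.

Two kinds of moves turn a solution into a solution.

- **(M1)** A lobe may slide around its vertex past free darts. This changes $H$ only by an isotopy.
- **(M2)** Suppose a lobe or lens has no fixed dart in its tips. Then its arcs lie in one region, whose label we call the label of the cell. A lobe may be reinserted in another corner at its vertex, and a lens along another arc of its chain, provided that the new place has the same label. If the cell contains no fixed edge, the new label is arbitrary. The move only transfers a planar piece between regions, so no cost changes.

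If a lobe is moved next to a dart of its own color, or a lens next to a lens of its own color, the number of mixed corners drops. So no such move is available. Note also that if a cell as in (M2) contains a fixed edge, then its label is $\varphi(d)$ for a dart $d$ of its own color.

*There are $O(k^2)$ lobes.* Consider a lobe at a vertex $x$, and suppose first that its tip contains a fixed dart. At most $k$ lobes contain all fixed darts of their vertex. For any other such lobe, let $d$ be the last fixed dart before it. By (M1), $d$ has the other color, so $(d,\rho(d))$ is a mixed angle. This accounts for at most $k$ further lobes.

Now consider the lobes of one color at $x$ that have no fixed dart in their tips, and suppose there are at least two. By (M2), their labels are distinct and each contains a fixed edge. Distinct labels imply that $x$ has a fixed dart. By (M1), the last fixed dart before each of these lobes has the other color, so each label is a mixed $H$-face. Hence there are at most $k$ such lobes.

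*There are $O(k^2+1)$ chains.* Let $\deg$ denote the number of arc sides on the boundary of a cell. By Euler's formula,
$$\sum_{\text{cells }Q}\bigl(\deg Q-2\chi(Q)\bigr)\le 2k+4g.$$
A lobe contributes $-1$, a lens contributes $0$, and any other cell contributes at least $\deg Q/3$. So only $O(k^2+1)$ arcs border a cell that is not a lens. This bounds the number of chains that are paths. A cyclic chain fills a component of the surface, so there are at most $k$ of those.

*Every chain has fewer than $(k+1)(2k+4)$ lenses.* The colors alternate along a chain. The tips at one end of its lenses, the *first* tips, form an interval of darts at one vertex. So do the *second* tips, possibly at the same vertex. Within either interval, successive fixed darts of different colors form a mixed angle. A chain that violates the claim therefore contains $2k+4$ consecutive lenses in which all fixed darts in first tips have one color, and all fixed darts in second tips have one color.

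Suppose none of these lenses has fixed darts in both tips. Exchange the second and third lens. In each of them, $H$ is attached to at most one tip, and not at the same end in both, since their colors differ. The exchange thus changes $H$ only by an isotopy, and it removes four mixed corners.

Otherwise some lens, say a red one, has fixed darts in both tips. Then the $k+2$ blue lenses have no fixed darts in their tips. By (M2), each contains a fixed edge and their labels are distinct. The first tip of each lies in an angle with a red dart, so each label is mixed. This gives more than $k$ mixed $H$-faces, a contradiction.

The three bounds together give $O((k+1)^4)$ arcs. ∎

**Proof of Lemma 3.** *Definability.* There is an MSO sentence $\psi$, using an additional binary relation $\pi$, which says that the structure encodes an instance and that $\pi$ is the rotation system of a solution. Indeed, cycles of permutations, facial walks, the dual rotation system, and rotation systems induced on subgraphs are all defined by reachability. A rotation system has genus $j$ exactly if $2j$ edges remain after removing a maximal forest and then a maximal forest of the dual that avoids it. So genus $j$ is definable for each $j\le g$, and so is the bound on (1).

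The regions of a cellular embedding correspond to the components of the dual without the fixed edges, and they have the same genus. A region next to a fixed dart has a forced label. At most $g$ other regions have positive genus, and their labels can be quantified one by one. The remaining labels are arbitrary. This yields $\psi$. Let $q$ be its quantifier rank.

*Profiles.* Put $b=2\beta+1$ and $h=h(4b)$. A *piece* $P$ consists of a set $A'$ of elements, an ordered boundary of at most $b$ other elements that contains $\partial A'$, and the tuples that meet $A'$. Its *profile* is the set of $q$-types of all expansions of $P$ by a binary relation $\pi$, constants for the boundary, and at most $h$ further constants. Profiles are computable, and their number is at most some computable $\tau$.

We claim that exchanging $P$ for a piece $P'$ with the same profile preserves positivity. By symmetry, assume that the structure with $P$ is positive. Color an edge red if it has a dart in $A'$, and blue otherwise. At most $b$ edges have a dart in the boundary. Apart from these, a red edge lies in $A'$ and a blue edge lies outside $P$. Hence there are at most $3b$ mixed vertices, $3b$ mixed $H$-faces, and $4b$ mixed angles.

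Lemma 9 gives a solution $\pi$ with at most $h$ mixed corners. Every pair of $\pi$ that joins $A'$ to an element outside $P$ is a mixed corner. Name the ends of these pairs by constants. The expanded structure is now glued from an expansion of $P$ and the rest as in the composition theorem. Some expansion of $P'$ has the same $q$-type, so the structure with $P'$ also satisfies $\psi$ for some $\pi$. This proves the claim.

*Shrinking.* Take a nice tree decomposition of $U[A]$ of width at most $\beta$ with an empty root bag, and add $\partial A$ to all bags. Each node defines a piece: its boundary is the bag, and its set $A'$ consists of the elements forgotten below. Walk down from the root, always to the child with the larger piece. Each step at most halves $|A'|+1$. If $|A|\ge s(\beta):=2^{\tau+1}$, we meet two pieces of different sizes with the same profile. Replace the larger by a copy of the smaller. ∎

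## 6 Full Details on Walls

For a band $N$, call $x\in X$ a *transit vertex* if it has fixed darts both in $B$ and in $K$.

**Proof of Lemma 5.** Deleting or contracting $e$ in an extension gives an extension of the reduced instance. Conversely, take a cellular solution of the reduced instance on a surface $\Sigma_2$. Its genus is at most $g$, so one of the $g+1$ good bands, say $N$, inherits a planar rotation system and hence a local solution. Choose a local solution of $M$ with the same state, on a sphere $\Sigma_1$.

The faces of $N$ in the bricks next to $C$ have only inner vertices, so they are also faces in $\Sigma_2$. Thus the bunches and the curve of Lemma 4 appear in $\Sigma_2$ as well. Delete the pendant bridges in both embeddings. This changes no cost, as the bunches lie in disks. Until we restore them, $H$ and $\rho$ refer to the remaining fixed edges.

*Gluing.* In $\Sigma_2$, the curve $\nu$ passes through all corners between $B$ and $K$. Every face that it avoids is therefore bounded by only one of the two graphs, and so $\nu$ is separating. For $j=1,2$, let $\Delta_j\subseteq\Sigma_j$ be the side of $\nu$ that contains $K$, where in $\Sigma_2$ the edge $e$ is deleted or contracted. Note that $\Delta_1$ is a disk. Let $\Sigma$ arise from $\Sigma_2$ by replacing $\Delta_2$ with $\Delta_1$. As the states agree, this gluing respects $X$, the orientations, and the labels.

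The new embedding induces $\rho$. This is clear outside $X$, and at vertices of $X$ whose fixed darts all lie on one side. At a transit vertex, the fixed darts of each side form a proper interval of $\rho$, so they have the same linear order in both embeddings.

*Costs.* At each vertex of $X$ that is not a transit vertex, push $\nu$ slightly off the vertex into a side without fixed darts, in the same way in both embeddings. Now $\nu$ meets $H$ exactly in the transit vertices, which cut it into stretches. If there are none, $\nu$ is a single stretch.

Let $\Xi_j$ be the component of $\nu\cup(H\cap\Delta_j)$ that contains $\nu$. A *rim* is a facial walk of $\Xi_j$ in $\Delta_j$ that uses a stretch. Between stretches, a rim follows a facial walk of $\rho$. Hence $\Xi_1$ and $\Xi_2$ have the same rims, up to the contraction of $e$.

In both $\Sigma$ and $\Sigma_2$, cut along a circle alongside each rim, cap, and consider the regions that still reach outside $\nu$. These are the same in both cases: they consist of the parts of regions outside $\nu$, with one disk glued along every rim. Since cutting never increases the genus, their total genus for a label $f$ is at most the cost of $f$ in $\Sigma_2$. In $\Sigma$, each circle bounds a disk in $\Delta_1$, because $\Xi_1$ is a connected plane graph. So the cuts lose no genus, and all other regions lie in $\Delta_1$ and are planar. Hence no cost in $\Sigma$ exceeds the cost in $\Sigma_2$.

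*Pendant bridges.* We restore the bunches of $\Sigma_1$ at each $x\in X$. Suppose $x$ has a fixed dart in $B\cup K$. Place each bunch directly after the last such dart $d$ that precedes it in $\Sigma_1$, keeping the order of the bunches. Its old and its new corner both have label $\varphi(d)$, and the fixed darts at $x$ receive their prescribed order.

If $x$ has no such dart, then in both embeddings all corners at $x$ carry the label of the adjacent arcs of $\nu$. We put all bunches into one corner, in their cyclic order. The bunches are planar, so the costs do not change, and we have a solution of the original instance. ∎

**Proof of Lemma 6.** We first examine states. At a vertex of $X$ that is not a transit vertex, the two arcs of $\nu$ have the same label, by (L2) and (L3). At a transit vertex, let $d$ and $d'$ be the first and the last fixed dart of $B$. They are determined by $\rho$. The arcs before and after $B$ have labels $\varphi(\bar d)$ and $\varphi(d')$, and the orientation decides which arc is which. Consequently, if there is a transit vertex, the orientation determines the state. Otherwise all arcs of $\nu$ have one label.

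Call a patch *blank* if it has no fixed edge, and *reversible* if it has local solutions of both orientations. A blank patch has local solutions with either orientation and any constant label, so all its bands are good.

Let $R(t)\ge t$ be a radius for which a wall has $3g+1$ disjoint bands, each containing a subwall of radius $t$ strictly between its middle cycle and either bounding cycle. Put $w_0=R(1)$, $w_1=R(w_0)$, and $w=R(w_1)$. If the given patch contains a blank patch of radius $w_0$, we are done. Otherwise we choose $M$ as follows.

- If there is a reversible patch of radius $w_1$, let $M$ be this patch, with the bands given by $R(w_0)$.
- If not, let $M$ be the whole patch, with the bands given by $R(w_1)$. Each band contains a patch that is not reversible. So all local solutions of the band have the same orientation as those of $M$.

In both cases, every local solution of a band $N$ has the orientation of some local solution of $M$. Moreover, $K\cap N$ and $B\cap N$ each contain a fixed edge that can be reached from $X$ within that graph through inner vertices of $N$. It remains to show that at most $2g$ of the bands are not good.

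Let $N$ be such a band. It has no transit vertex, and two of its local solutions give $\nu$ different labels $f_1\ne f_2$. No component of $H$ has edges in both $B$ and $K$, since it would have to change sides at a transit vertex.

Follow a path in $K\cap N$ through inner vertices from $X$ to a fixed edge. At a vertex of this path, consider the labels on both sides of the darts of $K$, in either local solution. If none of these darts is fixed, the labels are all equal. Otherwise they are all adjacent in $J$ to the component of $H$ that contains these fixed darts. So $f_1$ and $f_2$ are both joined in $J$ to the component of the final edge. We obtain a path from $f_1$ to $f_2$ in $J$ that uses only components with an edge in $K\cap N$.

The same argument gives a second path for $B\cap N$. The two paths share no component of $H$. Hence $J$ has a cycle all of whose components have an edge in $N$.

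Suppose that $2g+1$ bands are not good, and take every other one in the nesting order. Any two of these lie in the graphs $K$ and $B$ of a third band that is not good, so their cycles share no component. This gives $g+1$ edge-disjoint cycles in $J$, contradicting (1). ∎

## 7 Finding Reducible Sets

The graph $U$ need not have bounded genus. To prove Lemma 7, we represent it in a graph that does.

**The Host Graph.** Fix an extension of $\mathcal H$. In each component of the surface that meets $G$, add edges to make the graph connected, without creating new cycles. Then add at most $2g$ *special* edges in total to make it cellular on these components. Call the result $G^+$.

The *host graph* $\hat G$ is embedded in the same surface and is built as follows.

- Subdivide each edge of $G^+$ twice, creating a vertex $p_d$ for every dart $d$.
- Put a vertex into each corner of $G^+$. Join it to the vertex of the corner and to the vertices $p_d$ of its two darts.
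- Put a center into each face of $G^+$ and join it to the corner vertices of that face.
- Put an isolated center into each component of the surface that misses $G$.

Then $\hat G$ has $O(n)$ vertices. We assign to each element $u$ a connected set $R_u\subseteq V(\hat G)$ with a *root* in it.

- A vertex $v$ gets $\{v\}$, and a free dart $d$ gets $\{p_d\}$.
- A fixed dart $d$ gets the root $p_d$ together with all subdivision and corner vertices around its tail that lie inside the angle $(d,\rho(d))$.
- An $H$-face gets all subdivision vertices, corner vertices, and centers that lie in it. Its root is one of the centers.

The roots are distinct, and every host vertex lies in at most three sets. The sets of adjacent elements intersect or are adjacent.

For $Y\subseteq V(\hat G)$, let $\omega(Y)$ be the number of roots in $Y$, and let $A(Y)=\{u: R_u\subseteq Y\}$. A set $R_u$ that meets $Y\cup\partial Y$ and is not contained in $Y$ must meet $\partial Y$. Therefore
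$$|\partial A(Y)|\le3|\partial Y|,\qquad \omega(Y)-3|\partial Y|\le|A(Y)|\le|Y|.\tag{2}$$
Replacing each vertex in a tree decomposition of $\hat G[Y]$ by the elements of $A(Y)$ whose sets contain it shows that
$$\operatorname{tw}(U[A(Y)])+1\le3\bigl(\operatorname{tw}(\hat G[Y])+1\bigr).\tag{3}$$

**Proof of Lemma 7.** Let $\hat Z$ consist of the roots of $Z$ and the subdivision vertices of the special edges. Let $\mu\ge1$ be a number to be chosen later, and apply (S1) to $\hat G$.

The sets that meet $\hat Z$ contain at most $r|\hat Z|$ roots. If $r$ is large and $\kappa$ is large in terms of $r$, the other $O(n/r)$ sets thus contain at least $n/2$ roots. One of them has $\Omega(r)$ roots and $O(\sqrt r)$ neighbors. For $r$ large in terms of $\mu$, it satisfies
$$\omega(Y)\ge\mu\,(|\partial Y|+1)^{3/2}.\tag{4}$$
Let $Y$ be an inclusion-minimal subset of it that satisfies (4). Then $|Y|\le r$ and $Y\cap\hat Z=\emptyset$. Put $b=|\partial Y|$ and $t=c_0w'\sqrt{b+1}$, where the constant $w'$ is chosen in the first case below and does not depend on $\mu$.

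*Case 1: $\hat G[Y\cup\partial Y]$ has treewidth at least $t$.* By Lemma 1, it has a flat wall of radius $w'$ whose disk $D$ avoids $\partial Y$. The part of $\hat G$ in $D$ is connected, so all its vertices lie in $Y$.

Let $w$ be the constant of Lemma 6, and fix an integer $m\ge c_0w\sqrt2+1$. Every edge of $\hat G$ in $D$ lies in a single brick, so vertices that are many bricks apart are far apart in $\hat G$. For a large enough constant $w'$, the wall therefore contains $m$ row paths and $m$ column paths with these properties:

- every row meets every column;
- any two rows, and any two columns, have distance greater than $8$ in $\hat G$;
- all these paths have distance greater than $5$ from the perimeter.

For such a path $P$, let $P^*$ be the union of the boundaries of all faces of $G^+$ whose closure meets $P$. This is a connected subgraph of $G^+$. It lies within distance $4$ of $P$, since every host vertex in a closed face is within distance $2$ of its center. So the graphs $P^*$ of the rows are disjoint, as are those of the columns, and each of the former meets each of the latter. The unions of a row and a column form a bramble of order at least $m$. Hence the union $L$ of all $P^*$ has treewidth at least $m-1$.

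Cap $D$ to a sphere and apply Lemma 1 to $L$. Of two flat walls of radius $w$ with disjoint disks, one has its disk inside $D$. This wall contains no special edge, because $Y\cap\hat Z=\emptyset$. It contains no other added edge either, because those are cut edges once the special edges are removed.

The component of $G$ in this disk that contains the wall is a patch, and the extension gives it a local solution. All elements of its support have their roots in $D$, and hence in $Y$. Lemma 6 now yields (a).

*Case 2: $\hat G[Y\cup\partial Y]$ has treewidth less than $t$.* Apply (S2) with $T=\partial Y$, and let $Y_1,Y_2$ be the parts of $Y$ strictly on the two sides. The numbers $b_i=|\partial Y_i|$ satisfy
$$b_i\le 2b/3+t+1,\qquad b_1+b_2\le b+2t+2.$$
Since $t=O(\sqrt{b+1})$, there is a constant $b_0$, independent of $\mu$, such that $b\ge b_0$ implies $b_i<b$ and
$$(b_1+1)^{3/2}+(b_2+1)^{3/2}+t+1\le(b+1)^{3/2}.$$
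Indeed, the left side is at most $(\sqrt{2/3}+o(1))\,b^{3/2}$.

If $b\ge b_0$, both $Y_i$ are thus proper subsets of $Y$, and by minimality they violate (4). As $\omega(Y)\le\omega(Y_1)+\omega(Y_2)+t+1$, the set $Y$ then violates (4) as well, a contradiction.

So $b<b_0$. By (2) and (3), the set $A(Y)$ is $\beta$-thin for a constant $\beta\ge3b_0$ that does not depend on $\mu$. It avoids $Z$, and its size is between $\mu-\beta$ and $r$. Choosing $\mu=2^\beta s+\beta$ yields (b). ∎

## 8 Linear-Time Implementation

**Proof of Theorem 8.** Take $\beta$ from Lemma 7, then $s=s(\beta)$ from Lemma 3, and then $r$ and $\kappa$ from Lemma 7. We describe one round of Algorithm 1 for $n\ge2\kappa$. It begins by renumbering the elements and checking that the structure encodes an instance.

*Selection.* Enumerate all connected sets of at most $r$ elements in which every element has degree at most $r+\beta+5$ in $U$. There are $O(n)$ such sets, and they can be listed in linear time. They include all supports and all connected $\beta$-thin sets of size at most $r$. Whenever we select a set $A$, we mark $A\cup\partial A$. A set is *available* if it has no marked element.

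First scan the list and select every available support of a patch to which Rule 2 applies. The test takes constant time by brute force, since all $H$-faces not adjacent to the support are interchangeable as labels.

Next, radix-sort the connected $\beta$-thin sets $A$ of the list into buckets according to $\partial A$. The sets in one bucket are distinct components of $U-\partial A$, so any union of them is $\beta$-thin. Scan each bucket and collect available sets. Whenever their total size reaches $s$, select their union for Rule 1 and start a new collection.

*Progress.* Let $Z$ be the final set of marked elements. No set as in Lemma 7(a) avoids $Z$. Nor does a set as in Lemma 7(b): its components lie in at most $2^\beta$ buckets, so some bucket would still hold available sets of total size at least $s$.

A positive instance therefore satisfies $n\le\kappa(|Z|+1)$. Each selection marks a constant number of elements, so at least $\delta n$ sets are selected, for a constant $\delta>0$. If fewer are selected, we correctly reject.

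*Reduction.* The selected sets are disjoint and non-adjacent, and each rule changes only tuples that meet its set. We perform all applications of Rule 2 first, which keeps the structure an instance, and then all applications of Rule 1. By Lemmas 5 and 3, the answer is preserved. Each application takes constant time and removes at least one element.

A round thus takes $O(n)$ time and leaves at most $(1-\delta)n$ elements. The total time is a geometric sum and hence linear. All constants are computable from $g$, which gives the bound $F(g)\cdot n$.

*Construction.* Solve the final instance by brute force and undo the $O(n)$ reductions in reverse order, maintaining a cellular solution. The proof of Lemma 5 undoes Rule 2 in linear time.

To undo Rule 1, color the edges according to the replacement piece. It has constant size, so the current solution has $O(1)$ mixed corners. While there are more than $h$, the proof of Lemma 9 finds an improving move in linear time. We then look up an expansion of the original piece with the same $q$-type, which gives the new rotation system. Its labels are forced, except on components of $G$ without fixed edges. At most $g$ of these have positive genus, and we assign them by brute force to the at most $g$ $H$-faces of positive genus.

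Each step takes linear time, and Lemma 2 turns the last solution into an extension. ∎

## 9 Conclusion

Embedding Extension can be decided in linear time on every fixed orientable surface, with no assumption on the embedded subgraph. The case $g=0$ recovers the linear-time bound for Partially Embedded Planarity, and the cases $g\ge1$ answer the question of Jelínek, Kratochvíl, and Rutter for orientable surfaces. Our constants are far too large for practical use, so in the plane the test of Fink, Rutter, and Sandhya remains preferable.

We have not settled the non-orientable case. There, a path of $H$ with the same face on both sides may pass through a band with either of its sides on the left, independently of other such paths. The orientation then no longer determines the state, and the proof of Lemma 6 fails. It also remains open whether an extension can be constructed in linear time, and whether $F(g)$ can be made singly exponential.

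## References

1. P. Angelini, G. Di Battista, F. Frati, V. Jelínek, J. Kratochvíl, M. Patrignani, I. Rutter. Testing planarity of partially embedded graphs. *ACM Trans. Algorithms* 11(4), 2015.
2. S. Arnborg, B. Courcelle, A. Proskurowski, D. Seese. An algebraic theory of graph reduction. *J. ACM* 40(5), 1993.
3. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25(6), 1996.
4. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) kernelization. *J. ACM* 63(5), 2016.
5. É. Colin de Verdière, P. Hliněný. A unified FPT framework for crossing number problems. ESA 2025. arXiv:2410.00206.
6. É. Colin de Verdière, T. Magnard. An FPT algorithm for the embeddability of graphs into two-dimensional simplicial complexes. arXiv:2107.06236.
7. É. Colin de Verdière, T. Magnard, B. Mohar. Embedding graphs into two-dimensional simplicial complexes. SoCG 2018. arXiv:1803.07032.
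8. E. D. Demaine, F. V. Fomin, M. Hajiaghayi, D. M. Thilikos. Subexponential parameterized algorithms on bounded-genus graphs and $H$-minor-free graphs. *J. ACM* 52(6), 2005.
9. S. D. Fink, I. Rutter, Sandhya T. P. A simple partially embedded planarity test based on vertex-addition. arXiv:2410.13536.
10. S. Feferman, R. L. Vaught. The first order properties of products of algebraic systems. *Fund. Math.* 47, 1959.
11. F. V. Fomin, D. Lokshtanov, S. Saurabh, D. M. Thilikos. Bidimensionality and kernels. *SIAM J. Comput.* 49(6), 2020.
12. G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. *SIAM J. Comput.* 16(6), 1987.
13. B. Mohar, C. Thomassen. *Graphs on Surfaces.* Johns Hopkins University Press, 2001. (Background for Section 2.)
14. J. R. Gilbert, J. P. Hutchinson, R. E. Tarjan. A separator theorem for graphs of bounded genus. *J. Algorithms* 5(3), 1984.
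15. P. A. Golovach, S. G. Kolliopoulos, G. Stamoulis, D. M. Thilikos. Finding irrelevant vertices in linear time on bounded-genus graphs. SODA 2025. arXiv:1907.05940.
16. T. Hamm, P. Hliněný. Parameterised partially-predrawn crossing number. SoCG 2022. arXiv:2202.13635.
17. V. Jelínek, J. Kratochvíl, I. Rutter. A Kuratowski-type theorem for planarity of partially embedded graphs. *Comput. Geom.* 46(4), 2013. arXiv:1204.2915.
18. K. Kawarabayashi, B. Mohar, B. Reed. A simpler linear time algorithm for embedding graphs into an arbitrary surface and the genus of graphs of bounded tree-width. FOCS 2008.
19. J. A. Makowsky. Algorithmic uses of the Feferman–Vaught theorem. *Ann. Pure Appl. Logic* 126, 2004.
20. B. Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. *SIAM J. Discrete Math.* 12(1), 1999.
21. N. Robertson, P. D. Seymour. Graph minors XIII: The disjoint paths problem. *J. Combin. Theory Ser. B* 63(1), 1995.
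22. C. Thomassen. The graph genus problem is NP-complete. *J. Algorithms* 10(4), 1989.
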